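\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\ent}{\mathsf{H}_2}
\newcommand{\AW}{\mathrm{AWGNC}}
\newcommand{\BS}{\mathrm{BSC}}
\newcommand{\MF}{\text{\rm max-frac}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Thresholds for the Pseudocodeword Redundancy\\ of Random Binary Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

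\begin{abstract}
A random binary linear code of fixed rate is known to have infinite AWGNC, BSC, and max-fractional pseudocodeword redundancy. Here the whole range of dimensions $k$ for which this happens at length $n$ is determined. Up to bounded additive terms, it is $5\log_2 n<k<n-8\log_2 n$ for the AWGNC and $\frac52\log_2 n+\frac12\log_2\log_2 n<k<n-5\log_2 n$ for the BSC. On both sides of these ranges the pseudocodeword redundancy is shown to be finite. The max-fractional case is also settled, and the best minimum pseudoweight over all parity-check matrices of a random code is computed asymptotically. Furthermore, every code of minimum distance at most $8$ is shown to have finite AWGNC pseudocodeword redundancy. The number $8$ is optimal, and the result answers a question about the Golay codes.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{inear-programming} (LP) decoding of a binary linear code fails when a pseudocodeword has a lower cost than the transmitted codeword~\cite{FWK,VK}. The part played by the minimum distance $d$ under maximum likelihood decoding is therefore taken over by the minimum \emph{pseudoweight}~\cite{FKKR,VK}. It has one version for the additive white Gaussian noise channel (AWGNC) and another for the binary symmetric channel (BSC), and both are at least the minimum max-fractional weight.

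The minimum pseudoweight depends on the parity-check matrix. Redundant rows may raise it, though never above $d$. The least number of rows with which it reaches $d$ is the \emph{pseudocodeword redundancy}, or pseudoredundancy, $\rho(\cC)$ of the code $\cC$. If no matrix reaches $d$, then $\rho(\cC)=\infty$.

On the erasure channel the analogous quantity is always finite~\cite{SV}. Kelley and Sridhara~\cite{KS} conjectured the same for the BSC. Zumbr\"agel, Skachek, and Flanagan~\cite[Theorems~3.2 and~3.5]{ZSF} disproved this by showing that a random code of fixed rate $0<R<1$ has infinite AWGNC and BSC pseudoredundancy with high probability. With $D=1/\ent^{-1}(R)$, where $\ent$ is the binary entropy function, they bounded the two minimum pseudoweights asymptotically by $(1+D)^2$ and $2D+2$. They also proved finiteness for several families, including the codes of dimension $2$ and the codes with $d\le3$, and they left the AWGNC case of the Golay codes open. Liu, Zumbr\"agel, Greferath, and Wu~\cite{LZGW} later found further structured families with finite pseudoredundancy. We know of no later improvement of the results on random codes.

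In this work we let the dimension $k$ be an arbitrary function of the length $n$; logarithms are to base $2$. Our main result, Theorem~\ref{thm:main}, says that up to bounded additive terms the pseudoredundancy of a random code is infinite exactly in the range
\begin{align*}
5\log n&<k<n-8\log n&&\text{for the AWGNC},\\
\tfrac52\log n+\tfrac12\log\log n&<k<n-5\log n&&\text{for the BSC}.
\end{align*}
For the max-fractional weight the condition is that $k$ and $n-k-3\log n$ tend to infinity. We also replace the upper bounds of~\cite{ZSF} by exact limits (Theorem~\ref{thm:value}). At rate $R$, the best minimum max-fractional, AWGNC, and BSC pseudoweights converge to
\[ 1+D,\qquad \min_{m\in\{1,2,\dots\}}\frac{(m+D)^2}{m},\qquad D+\lceil D\rceil, \]
the last one provided that $D$ is not an integer.

The paper is organized as follows. Section~\ref{sec:settings} fixes notation and collects standard facts. Section~\ref{sec:basic} gives bounds valid for all codes and applies them to codes of small minimum distance. In Section~\ref{sec:value} we compute the minimum pseudoweights of random codes, and in Section~\ref{sec:infinite} we prove infiniteness in the ranges above. The next two sections prove finiteness for small dimension: Section~\ref{sec:sums} develops the additive tools, and Section~\ref{sec:finite} applies them. The main theorem is assembled in Section~\ref{sec:main}.

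\section{General Settings}\label{sec:settings}

Let $\cC$ be a binary linear $[n,k,d]$ code with $1\le k<n$ and dual distance $d^\perp$. We write $\cI=\{1,\dots,n\}$, $V=\ff_2^k$, and $N=2^k$. The columns of a generator matrix $\bG$ are denoted by $g_1,\dots,g_n\in V$.

\subsection{The fundamental cone and pseudoweights}

The \emph{fundamental cone} of a parity-check matrix $\bH$ consists of the nonnegative $\bx\in\mathbb{R}^n$ such that
\begin{equation}\label{eq:cone}
x_\ell\le\sum_{i\in S\setminus\{\ell\}}x_i
\end{equation}
whenever $S$ is the support of a row and $\ell\in S$. Its elements are the \emph{pseudocodewords}. For $\bx\ne0$, let $\Phi(i)$ be the sum of the $i$ largest coordinates, and extend $\Phi$ to $[0,n]$ by linear interpolation. The pseudoweights are
\[ \wt_{\AW}(\bx)=\frac{(\sum_i x_i)^2}{\sum_i x_i^2},\qquad
\wt_{\BS}(\bx)=2\Phi^{-1}\bigl(\Phi(n)/2\bigr),\qquad
\wt_{\MF}(\bx)=\frac{\sum_i x_i}{\max_i x_i}. \]

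The smallest cone, denoted by $\cK(\cC)$, belongs to the matrix whose rows are all dual codewords. From now on pseudocodewords are elements of $\cK(\cC)$, and $\wt_{\min}(\cC)$ is the least pseudoweight of a nonzero one. Thus $\wt_{\min}(\cC)\le d$ is the best minimum pseudoweight over all parity-check matrices, and
\[ \rho(\cC)<\infty\quad\Longleftrightarrow\quad\wt_{\min}(\cC)=d. \]
Both $\wt_{\min}^{\AW}$ and $\wt_{\min}^{\BS}$ are at least $\wt_{\min}^{\MF}$~\cite{VK}.

\subsection{Basic connections}

A nonzero pseudocodeword is \emph{minimal} if it spans an extreme ray of $\cK(\cC)$. We call it \emph{proper} if it is not a multiple of a codeword. The conditions $\wt_{\AW}(\bx)\ge d$ and $\wt_{\BS}(\bx)\ge d$ read $(d\sum_i x_i^2)^{1/2}\le\sum_i x_i$ and $2\Phi(d/2)\le\sum_i x_i$. Both are preserved under addition of vectors. To prove that $\rho_{\AW}$ or $\rho_{\BS}$ is finite, it therefore suffices to examine the proper minimal pseudocodewords (cf.~\cite{VK}).

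A \emph{seminorm} on $V$ is a real function with $\|0\|=0$ and $\|u+v\|\le\|u\|+\|v\|$. Taking $u=v$ shows that it is nonnegative. The next lemma is the usual shortest-path description of a metric, transferred to codes.

\begin{lemma}\label{lem:norm}
We have $\bx\in\cK(\cC)$ if and only if there is a seminorm on $V$ with $x_i=\|g_i\|$ for all $i$.
\end{lemma}

\begin{IEEEproof}
A set $S$ supports a dual codeword if and only if $\sum_{i\in S}g_i=0$, so the triangle inequality implies~\eqref{eq:cone}. Conversely, given $\bx\in\cK(\cC)$, let $\|v\|$ be the minimum of $\sum_{i\in S}x_i$ over all $S$ with $\sum_{i\in S}g_i=v$. This is a seminorm. If $v=g_\ell$, then either $\ell\in S$ or $S\cup\{\ell\}$ supports a dual codeword. Hence $\|g_\ell\|=x_\ell$.
\end{IEEEproof}

\subsection{Random codes}

A \emph{random code} is a uniformly chosen subspace of $\ff_2^n$ of dimension $k=k(n)$. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$'', and we pass to subsequences when distinguishing cases for $k(n)$.

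If $n-k\to\infty$, a uniformly random $k\times n$ matrix has full rank whp, so we may take the $g_i$ to be independent and uniform. This is the model of~\cite{ZSF}. Likewise, if $k\to\infty$, we may use a uniformly random $(n-k)\times n$ parity-check matrix. A uniformly random matrix maps distinct nonzero binary vectors to pairwise independent uniform vectors. Consequently, each count of codewords or dual codewords below has variance at most its mean.

Let $\delta=\ent^{-1}(k/n)\in(0,1/2)$. For fixed $0<\eps<1$ we have
\begin{equation}\label{eq:entropy}
\sup_{0<p\le1/2}\ent((1-\eps)p)/\ent(p)<1,
\end{equation}
because the ratio is continuous, is less than $1$, and tends to $1-\eps$ as $p\to0$. Define
\[ \Lambda=\max_{\chi\ne0}\Bigl|\sum_{i\in\cI}(-1)^{\chi(g_i)}\Bigr|, \]
where $\chi$ runs over the linear forms on $V$. The inner sum is $n$ minus twice the weight of the codeword $(\chi(g_i))_i$, so $|n-2d|\le\Lambda$.

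\begin{lemma}\label{lem:random}
Let $\cC$ be a random code.
\begin{enumerate}
\item[(a)] Let $k\to\infty$ and fix $j\ge1$. Then $\Pr(d\le j)$ tends to $0$ if $n-k-j\log n\to\infty$. It tends to $1$ if $n-k-j\log n\to-\infty$, and it stays away from $0$ if $n-k-j\log n$ is bounded above.
\item[(b)] If $k\to\infty$ and $n-k\to\infty$, then $d^\perp\ge(1-o(1))\delta n$ whp.
\item[(c)] Let $k\le n/2$. Whp, $\Lambda\le2\sqrt{nk}$ if $k\to\infty$, and $\Lambda\le n^{0.54}$ if $k\le5\log n$. If $k=\Theta(\log n)$, then whp both $\Lambda$ and $n-2d$ equal $(1+o(1))\sqrt{2nk\ln2}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) The number of nonzero codewords of weight at most $j$ has mean $\mu=\Theta(n^j2^{k-n})$. It is positive with probability between $\mu/(1+\mu)$ and $\mu$.

(b) The expected number of nonzero dual codewords of weight at most $(1-\eps)\delta n$ is at most $2^{n\ent((1-\eps)\delta)-k}$. This tends to $0$ by~\eqref{eq:entropy}.

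(c) Hoeffding's inequality gives $\Pr(\Lambda\ge z\sqrt n)\le2Ne^{-z^2/2}$, which proves the upper bounds. For $z=\Theta(\sqrt{\log n})$, a sum of $n$ independent signs exceeds $z\sqrt n$ with probability $e^{-(1+o(1))z^2/2}$. With $z=(1-\eps)\sqrt{2k\ln2}$, the expected number of nonzero codewords of weight below $(n-z\sqrt n)/2$ thus tends to infinity. Chebyshev's inequality completes the proof.
\end{IEEEproof}

\section{Basic Bounds and Codes of Small Minimum Distance}\label{sec:basic}

For $D>0$ let $W(D)=\min_m(m+D)^2/m$, taken over the positive integers. Our upper bounds use the pseudocodeword of~\cite[Lemma~3.4]{ZSF}, which was applied there to the BSC only.

\begin{lemma}\label{lem:upper}
Let $d^\perp\ge2$, let $D\ge n/(d^\perp-1)$, and let $1\le m\le n$ be an integer. Then $\wt_{\min}^{\MF}\le1+D$ and $\wt_{\min}^{\AW}\le(m+D)^2/m$. If $m\ge D$, then also $\wt_{\min}^{\BS}\le m+D$.
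\end{lemma}

\begin{IEEEproof}
Let $m$ coordinates equal $1$ and the others $1/(d^\perp-1)$. This vector satisfies~\eqref{eq:cone}, its sum is at most $m+D$, and $\Phi(\xi)=\xi$ on $[0,m]$. The three bounds follow, the first with $m=1$.
\end{IEEEproof}

For an integer $L\ge1$, call $\cC$ \emph{$(L,D)$-spread} if, in every pseudocodeword with largest coordinate $1$, the coordinates other than the $L$ largest have sum at least $D$.

\begin{lemma}\label{lem:lower}
If $\cC$ is $(L,D)$-spread, then
\[ \wt_{\min}^{\MF}\ge1+D,\qquad\frac1{\wt_{\min}^{\AW}}\le\frac1{W(D)}+\frac1L, \]
and $\wt_{\min}^{\BS}\ge m+D$ for every integer $m\le L$ with $D\le m\le D+1$.
\end{lemma}

\begin{IEEEproof}
Order a pseudocodeword so that $1=x_1\ge\dots\ge x_n$, and let $\Sigma$ be its sum. The first bound is immediate.

The function $(W(D)\sum_{i\le L}x_i^2)^{1/2}-\sum_{i\le L}x_i$ is convex on $[0,1]^L$ and is at most $D$ at every vertex. Hence $\sum_{i\le L}x_i^2\le\Sigma^2/W(D)$. Also $\sum_{i>L}x_i^2\le x_L\Sigma\le\Sigma^2/L$. This gives the second bound.

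Finally, $\xi=(m+D)/2$ lies in $[m-\frac12,m]$, so
\[ 2\Phi(\xi)-\Sigma=\sum_{i<m}x_i+(D-m+1)x_m-\sum_{i>m}x_i\le(m-1)+(D-m+1)-D=0. \]
Thus $\wt_{\BS}(\bx)\ge2\xi$.
\end{IEEEproof}

Let $d_0=8$ for the AWGNC, $d_0=5$ for the BSC, and $d_0=3$ for the max-fractional weight.

\begin{theorem}\label{thm:small}
Every code with $d\ge3$ is $(d-2,2)$-spread. Every code satisfies $\wt_{\min}(\cC)\ge\min\{d,d_0\}$. In particular, $\rho(\cC)$ is finite whenever $d\le d_0$.
\end{theorem}

\begin{IEEEproof}
For $d\le2$ all minimum pseudoweights equal $d$~\cite[Lemma~4.2]{ZSF}. Let $d\ge3$ and $L=d-2$, and let $\bx$ and $\Sigma$ be as in the previous proof.

The dual code projects onto $\ff_2^{d-1}$ on any $d-1$ coordinates. Choose uniformly a dual codeword whose first $L$ entries are $1,0,\dots,0$. Each further entry equals $1$ with probability $1/2$. Averaging~\eqref{eq:cone} with $\ell=1$ gives $\sum_{i>L}x_i\ge2$, which is the first assertion.

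Lemma~\ref{lem:lower} now gives the max-fractional bound, and hence the BSC bound for $d=3$. It gives the BSC bound for $d=4$ with $m=2$, and for $d\ge5$ with $m=3$.

For the AWGNC put $t=x_L$. We have $x_i^2\le(1+t)x_i-t$ for $i\le L$ and $x_i^2\le tx_i$ for $i>L$. Therefore
\[ \sum_i x_i^2\le\sum_{i\le L}x_i+t(\Sigma-L)\le\max\{\Sigma-2,\;2\Sigma-d\}\le\max\{\Sigma^2/8,\;\Sigma^2/d\}, \]
where the last step uses $(\Sigma-4)^2\ge0$ and $(\Sigma-d)^2\ge0$.
\end{IEEEproof}

\begin{remark}
The case $d\le3$ is~\cite[Proposition~7.9]{ZSF}, where one averages over all dual codewords through a given coordinate. The additional step here is to make them avoid the next largest coordinates. Proposition~\ref{prop:high} will show that none of the values $8$, $5$, $3$ can be increased.
\end{remark}

\begin{example}
The $[23,12,7]$ and $[24,12,8]$ Golay codes have finite AWGNC pseudoredundancy. This answers the question left in~\cite[Example~3.6]{ZSF}.
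\end{example}

\section{Minimum Pseudoweight of Random Codes}\label{sec:value}

In this section we assume that $k/\log n\to\infty$ and $(n-k)/\log n\to\infty$, and we put $D=1/\delta$. Note that $\delta n\to\infty$.

\begin{lemma}\label{lem:spread}
For fixed $K\ge1$ and $0<\eps<1$, a random code is $(\lceil KD\rceil,(1-\eps)D)$-spread whp.
\end{lemma}

\begin{IEEEproof}
If $k/n\to1$, then $D\to2$, and the claim follows from Lemma~\ref{lem:random}(a) and Theorem~\ref{thm:small}. So assume that $\delta$ stays away from $1/2$. Fix a small $\eta>0$, and put $w=\lceil(1+\eta)\delta n\rceil$ and $p=w/n\le1/2$. For $\ell\in\cI$, let $\mathcal R_\ell$ be the family of $w$-sets $S\subseteq\cI\setminus\{\ell\}$ with $\sum_{i\in S}g_i=g_\ell$.

Fix an integer $r$. For $J\subseteq\cI\setminus\{\ell\}$ with $|J|\le r+1$, the number of members of $\mathcal R_\ell$ containing $J$ has mean
\[ \binom{n-1-|J|}{w-|J|}2^{-k}\ge n^{-O(1)}2^{n\ent(p)-k}\ge n^{-O(1)}2^{\Omega(k)}, \]
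by~\eqref{eq:entropy}. This grows faster than any power of $n$, while there are only polynomially many pairs $(\ell,J)$. By Chebyshev's inequality, whp all these numbers are $1+o(1)$ times their means. Fix such a code. Since $w\to\infty$, a uniformly chosen $S\in\mathcal R_\ell$ satisfies
\[ \Pr(J\subseteq S)=(1+o(1))p^{|J|}\qquad(|J|\le r+1), \]
uniformly in $\ell$ and $J$.

Let $\bx$ be a pseudocodeword with largest coordinate $x_\ell=1$, and let $B$ index the next $\lceil KD\rceil-1$ largest coordinates. Then $p|B|\le2K$ and $(1-p)^{|B|}\ge e^{-4K}$. Let $i\notin B\cup\{\ell\}$. By the Bonferroni inequalities, both
\[ \Pr(S\cap B=\varnothing)\qquad\text{and}\qquad p^{-1}\Pr(i\in S,\ S\cap B=\varnothing) \]
differ from $(1-p)^{|B|}$ by at most $2(2K)^r/r!+o(1)$. If $r$ is large in terms of $K$ and $\eta$, it follows that $\Pr(i\in S\mid S\cap B=\varnothing)\le(1+\eta)p$. Averaging $x_\ell\le\sum_{i\in S}x_i$ over the sets $S$ that avoid $B$, we obtain
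\[ \sum_{i\notin B\cup\{\ell\}}x_i\ge\frac1{(1+\eta)p}\ge(1-\eps)D, \]
provided that $\eta$ is small enough.
\end{IEEEproof}

\begin{theorem}\label{thm:value}
Let $k/\log n\to\infty$ and $(n-k)/\log n\to\infty$, and let $D=1/\ent^{-1}(k/n)$. Fix $0<\eps<1$ and put $D_\pm=(1\pm\eps)D$. Then a random code satisfies whp
\begin{gather*}
\wt_{\min}^{\MF}=(1+o(1))(1+D),\qquad\wt_{\min}^{\AW}=(1+o(1))W(D),\\
D_-+\lceil D_-\rceil\le\wt_{\min}^{\BS}\le D_++\lceil D_+\rceil.
\end{gather*}
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:random}(b), whp Lemma~\ref{lem:upper} applies with $D_+$. The required values of $m$ are at most $\lceil D_+\rceil=o(n)$. By Lemma~\ref{lem:spread}, whp Lemma~\ref{lem:lower} applies with $D_-$ and $L=\lceil KD\rceil$. This proves the BSC bounds. For the other two claims let $K\to\infty$ and $\eps\to0$, noting that $W(D)\le4\lceil D\rceil\le6D$ and that $W(D_\pm)/W(D)$ lies between $(1-\eps)^2$ and $(1+\eps)^2$.
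\end{IEEEproof}

\begin{example}
At rate $1/2$ we have $D\approx9.09$. The minimum AWGNC and BSC pseudoweights converge to about $36.4$ and $19.1$, while the bounds $(1+D)^2$ and $2D+2$ of~\cite{ZSF} are about $101.8$ and $20.2$. As the rate tends to $0$, the AWGNC limit grows like $4D$ rather than $D^2$.
\end{example}

\section{Random Codes with Infinite Pseudoredundancy}\label{sec:infinite}

We treat the high and the low rates separately.

\begin{proposition}\label{prop:high}
If $k\ge10^{-4}n$ and $n-k-d_0\log n\to\infty$, then $\rho(\cC)=\infty$ whp.
\end{proposition}

\begin{IEEEproof}
If $k/n$ stays away from $1$, then Lemmas~\ref{lem:random} and~\ref{lem:upper} show that whp $\wt_{\min}$ is bounded while $d$ exceeds any given constant. If $k/n\to1$, then whp Lemma~\ref{lem:upper} applies with $D=2+o(1)$. Taking $m=2$ for the AWGNC and $m=3$ for the BSC, we get $\wt_{\min}\le d_0+o(1)$ in all three cases. But $d\ge d_0+1$ whp, by Lemma~\ref{lem:random}(a).
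\end{IEEEproof}

For $n-k=\lfloor(d_0+\frac12)\log n\rfloor$ we have $d=d_0+1$ whp, so Theorem~\ref{thm:small} is sharp.

\begin{proposition}\label{prop:low}
Let $k\le10^{-4}n$. The following hold whp.
\begin{enumerate}
\item[(a)] If $N\ge n^5$, then all three pseudoredundancies are infinite.
\item[(b)] If $N\ge16n^{5/2}\sqrt{\log n}$, then $\rho_{\BS}(\cC)=\infty$.
\item[(c)] If $k\to\infty$, then $\rho_{\MF}(\cC)=\infty$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
In each case Lemma~\ref{lem:random}(c) gives $d\ge n/2-\sqrt{nk}\ge0.49n$ whp.

(a) The expected number of nonzero dual codewords of weight at most $6$ is at most $(1+o(1))n/720$. Whp there are at most $n/100$ of them, and none has weight $1$. Choose a set $E$ of $\lceil n/7\rceil$ coordinates outside their supports. Let $\bx$ equal $6$ on $E$ and $1$ elsewhere. This is a pseudocodeword with $\wt_{\AW}(\bx)=(24/49+o(1))n<0.49n$ and $\wt_{\BS}(\bx)\le2|E|$.

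In the remaining parts we may therefore assume that $N\le n^5$.

(b) Put $t=\lceil5\sqrt{n\log n}\rceil$ and $T=\{1,\dots,t\}$. Since $n^2/N\to0$ and $n^3/N=o(\sqrt n)$, whp $d^\perp\ge3$ and the union $B$ of the supports of the dual codewords of weight $3$ has size at most $\sqrt n$. The number of dual codewords of weight $4$ that meet $T$ has mean at most $tn^3/(6N)\le(5/96+o(1))n$, so whp it is at most $n/16$. Their supports, together with $T$, cover at most $t+3n/16$ coordinates. Extend these to a set $E$ of size $\lfloor(d-1)/2\rfloor\ge n/4-o(n)$, and define
\[ x_i=\begin{cases}1&i\notin E,\\ 2&i\in E\cap B,\\ 3&i\in E\setminus(T\cup B),\\ 4&i\in T\setminus B.\end{cases} \]
Inequality~\eqref{eq:cone} holds for $x_\ell\le2$ because $d^\perp\ge3$, and for $x_\ell=3$ because $\ell\notin B$. If $x_\ell=4$, then a dual codeword through $\ell$ either has weight at least $5$, or has weight $4$ and lies in $E$; so~\eqref{eq:cone} holds again. Moreover,
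\[ \sum_{i\in E}x_i-\sum_{i\notin E}x_i\ge4|E|-n+t-2|B|\ge t-2\sqrt{5n\log n}-2\sqrt n-4>0. \]
Hence $\wt_{\BS}(\bx)\le2|E|<d$.

(c) Condition on $u=g_1$, which is nonzero whp. Let $n_v$ count the indices $i\ge2$ with $g_i=v$. Set $\|0\|=0$ and $\|u\|=3$. In every other pair $\{v,v+u\}$, give the value $1$ to an element with the larger count and the value $2$ to its partner. This is a seminorm, since any two nonzero elements have total value at least $2$, and two that sum to $u$ have total value $3$. Its pseudocodeword has
\[ \wt_{\MF}(\bx)=\frac n2+\frac{1+n_u-n_0}2-\frac Y6,\qquad Y=\sum_{\{v,v+u\}\ne\{0,u\}}|n_v-n_{v+u}|. \]
Each difference $n_v-n_{v+u}$ has second moment $s=2(n-1)/N$ and fourth moment at most $s+3s^2$. By H\"older's inequality its absolute value has mean at least $s/\sqrt{1+3s}$. Thus $\mathbb EY=\Omega(\min\{n,\sqrt{nN}\})$, and so $\mathbb EY/\sqrt{nk}\to\infty$. Changing one column changes $Y$ and $n_u-n_0$ by at most $2$. By the bounded differences inequality, whp both lie within $\sqrt{nk}$ of their means. Hence $\wt_{\MF}(\bx)<n/2-\sqrt{nk}\le d$.
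\end{IEEEproof}

\section{Sums of Columns of a Random Generator Matrix}\label{sec:sums}

In this section and the next we assume that $N\le n^5$. For $A\subseteq\cI$ and $P\subseteq V$ we write
\[ g(A)=\{g_i\mid i\in A\},\qquad A[P]=\{i\in A\mid g_i\in P\}. \]
We look for conditions under which $0\in g(A_0)+\dots+g(A_q)$. By Lemma~\ref{lem:norm}, every pseudocodeword then satisfies
\begin{equation}\label{eq:zerosum}
\min_{i\in A_0}x_i\le\max_{i\in A_1}x_i+\dots+\max_{i\in A_q}x_i.
\end{equation}

\subsection{Passing to dense sets}

The columns may form a very sparse subset of $V$. We replace them by dense sets, in the spirit of the transference theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. Our tool is the container theorem of Balogh, Morris, and Samotij; a similar theorem is due to Saxton and Thomason~\cite{ST}.

\begin{proposition}[{\cite[Theorem~2.2]{BMS}}]\label{prop:BMS}
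For every integer $j$ and all $b,\eps>0$ there is $C_0$ with the following property. Consider a $j$-uniform hypergraph with $v$ vertices and $e$ edges, and let $0<p<1$. Suppose that, for $1\le\ell\le j$, any $\ell$ vertices lie together in at most $bp^{\ell-1}e/v$ edges. Let $\mathcal F$ be an increasing family of vertex sets, each of which has at least $\eps v$ vertices and contains at least $\eps e$ edges. Then there are a family $\mathcal S$ of vertex sets of size at most $C_0pv$, and vertex sets $f(S)\notin\mathcal F$ for $S\in\mathcal S$, such that every set $I$ containing no edge satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\mathcal S$.
\end{proposition}

\begin{lemma}\label{lem:transfer}
For $j\ge3$ and $0<\eps<1$ there is $C$ such that the following holds whp, for any integer $t=t(n)$ with $1\le t\le n^{2/3}$ and $CN\le tn^{j-1}$. Whenever $A_1,\dots,A_j\subseteq\cI$ and a $t$-set $T\subseteq V$ is disjoint from $g(A_1)+\dots+g(A_j)$, there are $\tau\in T$ and $X_1,\dots,X_j\subseteq V$ such that
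\begin{enumerate}
\item[(i)] at most $\eps N^{j-1}$ tuples in $X_1\times\dots\times X_j$ have sum $\tau$;
\item[(ii)] $|A_i[P]|/n\le|X_i\cap P|/N+\eps$ for all $i$ and all affine subspaces $P$ of $V$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If $N\le\sqrt n$, then by Chernoff's bound whp no vector occurs more than $(1+\eps)n/N$ times as a column, and we take $X_i=g(A_i)$. So let $N>\sqrt n$.

For each $T$, form the hypergraph on $\{1,\dots,j\}\times V$ whose edges are the sets $\{(1,v_1),\dots,(j,v_j)\}$ with $\sum_iv_i\in T$. It has $jN$ vertices and $tN^{j-1}$ edges. Any $\ell<j$ vertices lie in at most $tN^{j-1-\ell}$ edges. Put $\sigma=(N/t)^{1/(j-1)}\in[1,\sqrt N]$. The degree condition of Proposition~\ref{prop:BMS} then holds with $p=\sigma/N$ and $b=j$.

Let $\mathcal F$ consist of the sets that contain at least an $\eps$-fraction of the edges. As the hypergraph is regular, these sets have at least an $\eps$-fraction of the vertices. We obtain $\mathcal S$ and $f$, which depend on $T$ but not on $\bG$. Each $S\in\mathcal S$ has size at most $C_0j\sigma$. This is $o(N)$, and it is at most $\beta n$, where $\beta=C_0jC^{-1/(j-1)}$.

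Fix $T$, an index $i$, an affine subspace $P$, and a set $J\subseteq\{1,\dots,j\}\times\cI$ of size at most $\beta n$. Condition on the columns whose indices occur in $J$, and suppose that $S=\{(h,g_a)\mid(h,a)\in J\}$ belongs to $\mathcal S$. Let $Y=\{v\mid(i,v)\in S\cup f(S)\}$. Hoeffding's inequality, applied to the other columns, shows that
\begin{equation}\label{eq:count}
|\cI[Y\cap P]|/n\le|Y\cap P|/N+\beta+\eps/3
\end{equation}
fails with probability at most $e^{-2\eps^2n/9}$. The number of choices of $(T,i,P,J)$ is at most
\[ N^t\cdot j\cdot N^{k+1}\cdot2^{jn\ent(\beta/j)}=2^{jn\ent(\beta/j)+o(n)}. \]
For large $C$ we thus have $\beta\le\eps/3$, and whp~\eqref{eq:count} holds for all choices.

Now let $T$ and the $A_i$ be as in the statement. The set $I=\bigcup_i\{i\}\times g(A_i)$ contains no edge, so $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\mathcal S$. Since $S\subseteq I$, it arises from a set $J$ as above. Put $X_i=\{v\mid(i,v)\in f(S)\}$. Then (ii) follows from~\eqref{eq:count} and $|S|=o(N)$. Since $f(S)\notin\mathcal F$, (i) holds for some $\tau\in T$.
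\end{IEEEproof}

\begin{corollary}\label{cor:coarse}
For $q\ge2$ and $\eta>0$ there is $C$ such that, if $CN\le n^q$, the following holds whp. Whenever $A_0,\dots,A_q\subseteq\cI$ have size at least $\eta n$ and $|A_1|+|A_2|\ge(1+\eta)n$, we have $0\in g(A_0)+\dots+g(A_q)$.
\end{corollary}

\begin{IEEEproof}
Otherwise Lemma~\ref{lem:transfer}, with $j=q+1$ and $T=\{0\}$, yields sets $X_0,\dots,X_q$. By (ii) with $P=V$, each has size at least $(\eta-\eps)N$, and every vector has at least $(\eta-2\eps)N$ representations in $X_1+X_2$. So at least $(\eta-2\eps)^qN^q$ tuples have sum $0$. This contradicts (i) if $\eps$ is small.
\end{IEEEproof}

\subsection{A sharper result for four sets}

For the BSC the margin $\eta n$ is too large, and we reduce it to about $\Lambda$. We need two elementary facts on dense sets.

\begin{lemma}\label{lem:span}
If $0\in B\subseteq V$ and $|B|\ge N/b$, then every element of the span of $B$ is a sum of at most $3b$ elements of $B$.
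\end{lemma}

\begin{IEEEproof}
Take a shortest representation, with $r$ terms. By minimality, the translates of $B$ by the partial sums of $0,3,6,\dots$ terms are disjoint. Hence $\lfloor r/3\rfloor+1\le b$.
\end{IEEEproof}

\begin{lemma}\label{lem:structure}
Let $X,Y\subseteq V$ with $|X|+|Y|\ge(1-\zeta)N$. Suppose that
\[ Z=\{z\in V\mid|X\cap(Y+z)|\le\zeta N\} \]
has more than $N/16$ elements. Then $Z$ lies in a coset $z_0+U$ of a subspace $U$ with the following property. For some union $P$ of cosets of $U$, the sets $X$ and $Y$ differ from $P$ and $Q=(V\setminus P)+z_0$, respectively, in at most $300\zeta N$ elements.
\end{lemma}

\begin{IEEEproof}
For $z\in Z$, the sets $X+z$ and $V\setminus Y$ differ in $2|X\cap(Y+z)|+N-|X|-|Y|\le3\zeta N$ elements. Fix $z_0\in Z$ and let $U$ be the span of $Z+z_0$. Then $|X\triangle(X+u)|\le6\zeta N$ for $u\in Z+z_0$. By Lemma~\ref{lem:span}, $|X\triangle(X+u)|\le288\zeta N$ for all $u\in U$.

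The average of $|X\triangle(X+u)|$ over $u\in U$ is the sum, over the cosets of $U$, of $2\pi(1-\pi)|U|$, where $\pi$ is the density of $X$ in the coset. Let $P$ be the union of the cosets with $\pi>1/2$. As $\min\{\pi,1-\pi\}\le2\pi(1-\pi)$, we get $|X\triangle P|\le288\zeta N$, and hence $|Y\triangle Q|\le291\zeta N$.
\end{IEEEproof}

\begin{proposition}\label{prop:fine}
There is a constant $C_1\ge1$ such that, if $N\ge n^{7/4}$ and $t=\lceil C_1N/n^2\rceil\le n^{2/3}$, the following holds whp. Let $A_0,\dots,A_3\subseteq\cI$ satisfy
\[ |A_0|,|A_1|\ge2t,\qquad|A_2|+|A_3|\ge n+\Lambda+4t. \]
Put $\alpha_i=|A_i|/n$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\max\{\alpha_0,\alpha_1\}\ge1/9$, and $\alpha_2$ has distance at least $1/32$ from every multiple of $1/8$;
\item[(b)] $\max\{\alpha_0,\alpha_1\}\ge1/7$ and $\min\{\alpha_0,\alpha_1\}\ge1/33$.
\end{enumerate}
Then $0\in g(A_0)+\dots+g(A_3)$.
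\end{proposition}

\begin{IEEEproof}
Let $\zeta$ be a small absolute constant; the constants implied by $O(\cdot)$ below do not depend on it. We use Lemma~\ref{lem:transfer} with $\eps=\zeta^2$, both for $j=3$, $|T|=t$ and for $j=4$, $|T|=1$. The first use determines $C_1$. Whp $\Lambda=o(n)$, and no vector occurs three times as a column, since $n^3/N^2\to0$. Suppose that the conclusion fails. By symmetry let $\alpha_1\ge\alpha_0$.

\emph{Step 1: Dense sets.} In case (a), choose a $t$-set $T\subseteq g(A_0)$ and apply Lemma~\ref{lem:transfer} to $A_1,A_2,A_3$. In case (b), apply it to $A_0,\dots,A_3$ with $T=\{0\}$. In both cases let $X_i$ be the set obtained for $A_i$. By (ii), $|X_2|+|X_3|\ge(1-\zeta)N$. Define $Z$ as in Lemma~\ref{lem:structure}, with $X=X_2$ and $Y=X_3$.

In case (a), property (i) shows that all but $\zeta N$ elements of $\tau+X_1$ lie in $Z$. Thus $|Z|>N/16$.

In case (b), it shows that all but $\zeta N^2$ pairs in $X_0\times X_1$ have their sum in $Z$. As $|X_0|\ge N/34$, some translate of $X_1$ has all but $34\zeta N$ of its elements in $Z$. Thus $|Z|>N/8$.

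Lemma~\ref{lem:structure} now provides $U$, $z_0$, $P$, and $Q$. The index of $U$ is at most $8$ in case (a), and at most $4$ in case (b).

\emph{Step 2: The shape of $A_2$ and $A_3$.} Applying (ii) to the cosets of $U$, we find that $A_2\setminus\cI[P]$ and $A_3\setminus\cI[Q]$ have size $O(\zeta n)$. Expanding the indicator function of a coset $P'$ of $U$ in characters gives
\begin{equation}\label{eq:coset}
|\cI[P']|=n|P'|/N+O(\Lambda).
\end{equation}
Since $|P|+|Q|=N$ and $|A_2|+|A_3|\ge n$, it follows that
\begin{equation}\label{eq:close}
|A_2\triangle\cI[P]|+|A_3\triangle\cI[Q]|=O(\zeta n).
\end{equation}
In particular, $\alpha_2$ is within $O(\zeta)$ of a multiple of $1/8$. This rules out case (a), so we are in case (b).

\emph{Step 3: Columns outside $P$ and $Q$.} The function $\psi=1_P-1_{P+z_0}$ is constant on the cosets of $U$ and changes sign under translation by $z_0$. As $|V/U|\le4$, it is a linear combination of at most two nontrivial characters. Two distinct nontrivial characters take all four pairs of signs, so the absolute values of the coefficients add up to $\max|\psi|\le1$. Therefore
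\[ |\cI[P]|+|\cI[Q]|=n+\sum_i\psi(g_i)\le n+\Lambda. \]
Hence $A_2\setminus\cI[P]$ or $A_3\setminus\cI[Q]$ has at least $2t$ elements. The two possibilities are symmetric, so assume the first, and choose a $t$-set $T'\subseteq g(A_2)\setminus P$.

\emph{Step 4: The contradiction.} For $i=0,1$ choose a coset $P_i$ of $U$ with $|A_i[P_i]|\ge n/132$. By (ii), $|X_i\cap P_i|\ge N/133$. By Step 1 some pair in $P_0\times P_1$ has its sum in $Z$, so $P_0+P_1=z_0+U$.

Apply Lemma~\ref{lem:transfer} to $A_0,A_1,A_3$ and $T'$, obtaining $\tau'\in T'$ and $X_0',X_1',X_3'$. Again $|X_i'\cap P_i|\ge N/133$ for $i=0,1$. Since $\tau'\notin P$, the coset $P_3=\tau'+z_0+U$ lies in $Q$. By (ii), \eqref{eq:coset}, and~\eqref{eq:close}, we have $|P_3\setminus X_3'|=O(\zeta N)$. The number of triples in $X_0'\times X_1'\times X_3'$ with sum $\tau'$ is thus at least
\[ |X_0'\cap P_0|\,\bigl(|X_1'\cap P_1|-|P_3\setminus X_3'|\bigr)\ge\frac{N^2}{133}\Bigl(\frac1{133}-O(\zeta)\Bigr)>\zeta^2N^2. \]
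This contradicts (i).
\end{IEEEproof}

\section{Random Codes of Small Dimension}\label{sec:finite}

We now prove converses to Proposition~\ref{prop:low}. In this section we scale each nonzero pseudocodeword, and relabel the coordinates, so that $x_1\le\dots\le x_n=1$. The properties obtained in Section~\ref{sec:sums} are not affected by relabeling. Put $\gamma=1/288$. We first show that a proper minimal pseudocodeword has few small coordinates.

\begin{lemma}\label{lem:gap}
Whp every proper minimal pseudocodeword satisfies $x_i\ge\gamma$ for all $i\ge n/7$.
\end{lemma}

\begin{IEEEproof}
Assume that $\Lambda\le n^{0.54}$, and let $A=\{1,\dots,\lceil n/7\rceil\}$. For a nonempty $X\subseteq V$ put $Y=X+g(A)$, and count the pairs $(v,i)\in X\times\cI$ with $v+g_i\in Y$. Expansion in characters and the Cauchy--Schwarz inequality give the expander mixing bound
\[ |X||A|\le n|X||Y|/N+\Lambda\sqrt{|X||Y|}. \]
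If $|Y|\le N/8$, this yields $|Y|\ge(n/(56\Lambda))^2|X|\ge n^{0.9}|X|$. Start from $X=\{0\}$ and iterate six times. Since $n^{5.4}>N$, the sixfold sumset of $g(A)$ has more than $N/8$ elements. It contains $0$, and its span $U$ has index at most $4$.

Let $\|\cdot\|$ be a seminorm representing $\bx$, and put $\omega=144\,x_{\lceil n/7\rceil}$. By Lemma~\ref{lem:span}, $\|u\|\le\omega$ for $u\in U$. Hence $\nu(v)=\min_{u\in U}\|v+u\|$ is a seminorm on $V/U$ with
\[ \nu(v)\le\|v\|\le\nu(v)+\omega. \]
As $|V/U|\le4$, we can write $\nu=\sum_\chi\lambda_\chi\chi$ with $\lambda_\chi\ge0$. Here $\chi$ runs over the nonzero linear forms on $V/U$, viewed as $\{0,1\}$-valued functions. Indeed, if $|V/U|=4$ and $\nu$ takes the values $a,b,c$ on the nonzero elements, the coefficients are $(a+b-c)/2$ and its two analogs. The other cases are trivial.

Suppose that $\kappa=\lambda_\chi-\omega/2>0$ for some $\chi$. If $\chi(v)=\chi(v')=1$, then
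\[ \|v\|+\|v'\|-\|v+v'\|\ge\nu(v)+\nu(v')-\nu(v+v')-\omega\ge2\kappa. \]
The other triangle inequalities do not change when a multiple of $\chi$ is subtracted. So $\|\cdot\|-\kappa\chi$ is a seminorm, and $\bx$ is the sum of a pseudocodeword and a positive multiple of the nonzero codeword $(\chi(g_i))_i$. This is impossible, as $\bx$ is proper and minimal.

Thus all $\lambda_\chi\le\omega/2$. At most two of the forms equal $1$ at any point, so $\nu\le\omega$. We conclude that $1=x_n\le2\omega$.
\end{IEEEproof}

\begin{lemma}\label{lem:profile}
For $q\in\{2,5\}$ and $0<\eta<1/10$ there is $C$ such that, if $CN\le n^q$, the following holds whp. For every proper minimal pseudocodeword there is a nondecreasing function $y\colon(0,1)\to[m,M]\subseteq[0,1]$ such that $\int_0^1|y(p)-x_{\lceil pn\rceil}|\,dp\le3\eta$, $y(p)\ge\gamma$ for $p\ge1/7$, and
\begin{equation}\label{eq:profile}
y(p)+y(1-p)\ge M-(q-2)m\qquad(0<p<1).
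\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $s=\lceil\eta n\rceil$, $m=x_s$, $M=x_{n-s}$, and $y(p)=x_{i(p)}$, where $i(p)=\min\{\lceil pn\rceil+s,\,n-s\}$. The indices $i(p)$ and $\lceil pn\rceil$ differ by at most $s$. By telescoping, the integral is at most $2s/n\le3\eta$. The second property follows from Lemma~\ref{lem:gap}.

Inequality~\eqref{eq:profile} is trivial if $i(p)$ or $i(1-p)$ equals $n-s$. Otherwise $i(p)+i(1-p)\ge n+2s$. We then apply Corollary~\ref{cor:coarse} and~\eqref{eq:zerosum} with $A_0=\{n-s,\dots,n\}$, $A_1=\{1,\dots,i(p)\}$, $A_2=\{1,\dots,i(1-p)\}$, and $A_j=\{1,\dots,s\}$ for $3\le j\le q$.
\end{IEEEproof}

\subsection{AWGNC pseudoweight}

\begin{proposition}\label{prop:awgn}
There is $c_1>0$ such that $\rho_{\AW}(\cC)$ is finite whp if $N\le c_1n^5$.
\end{proposition}

\begin{IEEEproof}
Let $\bx$ be a proper minimal pseudocodeword. Take $y$ from Lemma~\ref{lem:profile}, with $q=5$ and $\eta=\gamma^2/288$. Let $a$ and $b$ be the means of $y$ on $(0,\frac12)$ and $(\frac12,1)$, and let $\theta=y(\frac12)$. Then $m\le a\le\theta\le b\le M$ and $a\ge\gamma/2$. We claim that
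\[ F(y)=2\Bigl(\int_0^1y\Bigr)^2-\int_0^1y^2 \]
is at least $a^2/2$.

A random variable with values in $[u,v]$ and mean $\mu$ has variance at most $(\mu-u)(v-\mu)$. We apply this on both halves of $(0,1)$. With $r=M-b-2a$ it gives
\begin{align*}
2F(y)&\ge2ab-(a-m)(\theta-a)-(b-\theta)(M-b)\\
&=(a+m)\theta+a(a-m)-(b-\theta)r.
\end{align*}
If $r\le0$, this is at least $a^2$. Let $r>0$. Integrating~\eqref{eq:profile} gives $a+b\ge M-3m$, so $r\le3m-a\le a+m$. Taking $p=\frac12$ in~\eqref{eq:profile} gives $M\le2\theta+3m$, so $b-\theta\le\theta+m-r$. Therefore
\begin{align*}
2F(y)&\ge(a+m-r)\theta+a(a-m)-r(m-r)\\
&\ge2a^2-r(a+m)+r^2\ge a^2+(a-r)^2,
\end{align*}
where we used $\theta\ge a$ and then $m\le a$. This proves the claim.

Replacing $y(p)$ by $x_{\lceil pn\rceil}$ changes $F$ by at most $18\eta=\gamma^2/16$. The means $\mu_1=\frac1n\sum_ix_i$ and $\mu_2=\frac1n\sum_ix_i^2\le1$ thus satisfy $2\mu_1^2-\mu_2\ge\gamma^2/16$. Hence
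\[ \wt_{\AW}(\bx)=n\mu_1^2/\mu_2\ge\bigl(\tfrac12+\tfrac1{32}\gamma^2\bigr)n>(n+\Lambda)/2\ge d, \]
as required.
\end{IEEEproof}

\subsection{BSC pseudoweight}

\begin{proposition}\label{prop:bsc}
There is $c_2>0$ such that $\rho_{\BS}(\cC)$ is finite whp if $N\le c_2n^{5/2}\sqrt{\log n}$.
\end{proposition}

\begin{IEEEproof}
Let $\bx$ be a proper minimal pseudocodeword. We must show that $\Phi(n)-2\Phi(d/2)\ge0$. Note that the slope of $\Phi$ lies in $[0,1]$.

\emph{Case 1: $N<n^{7/4}$.} Take $y$ from Lemma~\ref{lem:profile}, with $q=2$ and $\eta=\gamma/56$. By~\eqref{eq:profile}, $\int_{1/4}^{3/4}y\ge M/4\ge\int_{3/4}^1y$. Hence
\[ \Phi(n)-2\Phi(n/4)\ge n\Bigl(\int_0^{1/4}y-3\eta\Bigr)\ge\frac{3\gamma}{56}\,n. \]
This suffices, because $d/2\le n/4+o(n)$.

\emph{Case 2: $N\ge n^{7/4}$.} By Lemma~\ref{lem:random}(c), whp
\[ \sqrt{n\log n}\le\Lambda=o(n),\qquad n-2d=(1+o(1))\Lambda. \]
Put $c_2=\gamma/(4C_1)$. The number $t$ of Proposition~\ref{prop:fine} is then at most $\gamma\Lambda/4+1$. Let $e=\lfloor(n-\Lambda)/4\rfloor-2t$ and $n'=n-2t$. For $1\le a\le e$, let $b\in\{1,\dots,e\}$ be congruent to $a+\lfloor n/16\rfloor$ modulo $e$, and put
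\[ i_0=n'-e+a,\qquad i_1=2t+a,\qquad i_2=n'-3e+b,\qquad i_3=n'-e+1-b. \]
Let $A_0=\{i_0,\dots,n\}$ and $A_j=\{1,\dots,i_j\}$ for $j=1,2,3$.

We check the hypotheses of Proposition~\ref{prop:fine}. Clearly $|A_0|,|A_1|\ge2t$, and
\[ |A_2|+|A_3|=2n-4t-4e+1\ge n+\Lambda+4t. \]
Moreover, $\alpha_0+\alpha_1=\frac14+o(1)$, and $\alpha_2\equiv\alpha_1+\frac1{16}+o(1)$ modulo $\frac14$. If (a) fails, then $\alpha_2$ is within $\frac1{32}$ of a multiple of $\frac18$. In that case $\alpha_1$ has distance at least $\frac1{32}-o(1)$ from each of $0,\frac18,\frac14$, and (b) holds. By~\eqref{eq:zerosum} we obtain
\begin{equation}\label{eq:quad}
x_{i_0}\le x_{i_1}+x_{i_2}+x_{i_3}.
\end{equation}

As $a$ varies, the indices $i_1,i_2,i_3,i_0$ run once through the disjoint intervals
\[ (2t,\,2t+e],\qquad(n'-3e,\,n'-2e],\qquad(n'-2e,\,n'-e],\qquad(n'-e,\,n']. \]
Between the first two intervals lie $n-4t-4e\ge\Lambda$ further coordinates, each at least $\gamma$ by Lemma~\ref{lem:gap}. Above the last interval lie $2t$ coordinates, each at most $1$. Summing~\eqref{eq:quad} over $a$ therefore gives
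\[ \Phi(n)-2\Phi(e+2t)\ge\gamma\Lambda-2t\ge\gamma\Lambda/2-2. \]
Since $d/2=e+2t+o(\Lambda)$, the result follows.
\end{IEEEproof}

\subsection{Max-fractional weight}

Here we adapt the argument for simplex codes in~\cite[Proposition~7.8]{ZSF}.

\begin{proposition}\label{prop:mf}
For fixed $k$, the probability that $\rho_{\MF}(\cC)$ is finite stays away from $0$ as $n\to\infty$.
\end{proposition}

\begin{IEEEproof}
Let $n_v$ count the columns equal to $v$, and fix a nonzero linear form $\chi$. By the multivariate central limit theorem, with probability bounded away from $0$ we have
\[ \bigl|n_v-n/N-(-1)^{\chi(v)}\sqrt n\bigr|\le\sqrt n/2\qquad\text{for all }v\in V. \]
The codeword $(\chi(g_i))_i$ then has weight $w$ with $d\le w\le n/2-N\sqrt n/4$.

Let $\bx$ be a pseudocodeword with largest coordinate $\|u\|=1$. Since $\|v\|+\|v+u\|\ge1$ for all $v$,
\[ \wt_{\MF}(\bx)\ge\sum_{\{v,v+u\}}\min\{n_v,n_{v+u}\}. \]
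If $\chi(u)=1$, the right-hand side equals $w$. If $\chi(u)=0$, then $\chi$ is $0$ on half of the pairs and $1$ on the other half, so the right-hand side is at least $n/2-N\sqrt n/4\ge w$.
\end{IEEEproof}

\section{Pseudoredundancy of Random Codes of Arbitrary Dimension}\label{sec:main}

We can now state the complete result.

\begin{theorem}\label{thm:main}
Let $\cC$ be a random binary linear code of length $n$ and dimension $k=k(n)$, where $1\le k<n$. Put
\[ (k_0,d_0)=\begin{cases}(5\log n,\ 8)&\text{for the AWGNC},\\ (\frac52\log n+\frac12\log\log n,\ 5)&\text{for the BSC}.\end{cases} \]
There is an absolute constant $c$ such that, for both channels, the following hold.
\begin{enumerate}
\item[(a)] If $k\ge k_0+4$ and $n-k-d_0\log n\to\infty$, then $\rho(\cC)$ is infinite whp.
\item[(b)] If $k\le k_0-c$, or if $n-k-d_0\log n\to-\infty$, then $\rho(\cC)$ is finite whp.
\end{enumerate}
Furthermore, $\rho_{\MF}(\cC)$ is infinite whp if and only if $k\to\infty$ and $n-k-3\log n\to\infty$.
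\end{theorem}

\begin{IEEEproof}
Part (a) and the sufficiency in the last statement follow from Propositions~\ref{prop:high} and~\ref{prop:low}. The first case of (b) is given by Propositions~\ref{prop:awgn} and~\ref{prop:bsc}, and the second by Lemma~\ref{lem:random}(a) and Theorem~\ref{thm:small}.

Suppose that the max-fractional condition fails. Along a subsequence, either $k$ is constant, or $n-k-3\log n$ is bounded above. In the first case Proposition~\ref{prop:mf} applies. In the second, $\Pr(d\le3)$ stays away from $0$ by Lemma~\ref{lem:random}(a), and Theorem~\ref{thm:small} applies.
\end{IEEEproof}

\begin{remark}
Theorems~3.2 and~3.5 of~\cite{ZSF} are the case of (a) in which $k/n$ is a constant in $(0,1)$. Two fine points are not decided here. We do not determine the probability of finiteness inside the transition windows, which have bounded width in $k$. Also, at the countably many rates where $D$ is an integer, Theorem~\ref{thm:value} only places the minimum BSC pseudoweight between $2D-o(1)$ and $2D+1+o(1)$.
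\end{remark}

\end{document}
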